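\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}[1]{\mathbb{P}\left( #1 \right)}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\usepackage[paper=a4paper, left=1.2in, right=1.2in, top=1in, bottom=1in]{geometry}
\begin{document}

\title[A Brownian proof of the tail comparison]{A Brownian proof of the multidimensional Rademacher-Gaussian tail comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with constant $2e$, of the dimension-free Gaussian tail bound of Nayar and Tkocz for sums of independent random vectors uniform on spheres. It uses only textbook properties of Brownian motion and works for every norm.
\end{abstract}

\maketitle

\subsection*{Introduction}

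A weighted sum of random signs has, up to a constant factor, no heavier tails than the Gaussian variable with the same variance. More precisely, Pinelis showed in \cite{Pin} that for independent symmetric signs $\epsilon_i$, independent standard Gaussian variables $g_i$, real weights $a_i$ and $t>0$,
\begin{equation}\label{eq:pin}\tag{P}
\p{|a_1\epsilon_1+\ldots+a_m\epsilon_m|>t} \leq c\cdot\p{|a_1g_1+\ldots+a_mg_m|>t}
\end{equation}
with $c=2e^3/9\approx 4.46$. A proof by induction on $m$ is due to Bobkov, G\"otze and Houdr\'e \cite{Bob}, and the optimal value $c\approx 3.18$ to Bentkus and Dzindzalieta \cite{Ben}.

Now let $\xi_1,\xi_2,\ldots$ be independent and uniform on the unit sphere $S^{d-1}$, let $G_1,G_2,\ldots$ be independent standard Gaussian vectors in $\R^d$, and write $\|\cdot\|$ for the Euclidean norm. Confirming a conjecture of Oleszkiewicz, Nayar and Tkocz proved in \cite{NT} that
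\begin{equation}\label{eq:KO}\tag{KO}
\p{\left\|\sum_{i=1}^ma_i\xi_i\right\|>t} \leq C\cdot\p{\left\|\sum_{i=1}^ma_i\frac{G_i}{\sqrt{d}}\right\|>t}
\end{equation}
for all real $a_1,\ldots,a_m$ and $t>0$, with $C=397$ regardless of the dimension. They follow the induction of \cite{Bob}. This requires a comparison of the Gaussian measures of centred and shifted balls, which rests on a delicate bound for ratios of Bessel-type integrals. A second proof, with $C=2e^3/9$, was given by Pinelis in \cite{Pin2}. It combines the moment comparison of Baernstein and Culverhouse for bisubharmonic functions \cite{BC} with the analysis of the $\chi$ distribution in \cite{Pin}, which turns moment bounds into tail bounds.

Here we derive \eqref{eq:KO} from a coupling of the two sums. There is no induction, no moment comparison and no estimate of a Gaussian tail or of a special function. The dimension enters only through the martingale $\|B_s\|^2-d\cdot s$ of a Brownian motion $B$. The two theorems below contain Theorems 1 and 2 of \cite{NT}.

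\begin{theorem}\label{thm:spheres}
In all dimensions $d\geq 1$ one can take $C=2e\approx 5.44$ in \eqref{eq:KO}.
\end{theorem}

\begin{theorem}\label{thm:general}
Suppose that $X_1,\ldots,X_m$ are independent random vectors in $\R^d$ with $\|X_i\|\leq 1$, whose laws are invariant under orthogonal maps. Then for all real $a_1,\ldots,a_m$ and every closed convex set $K\subset\R^d$,
\[
\p{\sum_{i=1}^ma_iX_i\notin K} \leq 2e\cdot\p{\sum_{i=1}^ma_i\frac{G_i}{\sqrt{d}}\notin K}.
\]
\end{theorem}

\begin{remark*}
The results of \cite{NT} and \cite{Pin2} concern centred Euclidean balls $K$. Theorem \ref{thm:general} shows that \eqref{eq:KO} is true for every norm on $\R^d$. Moreover, by quoting two classical results one can lower $2e$ to $4$, which improves on the constant of \cite{Pin2}. This is done in the final remark, on which nothing else depends.
\end{remark*}

\subsection*{Proofs}

We realise $\sum a_i\xi_i$ as a Brownian motion at a stopping time $T$, and the Gaussian sum as the same motion at the deterministic time $\E T$. The main point is that $T$ is \emph{independent} of the stopped position. So however unlikely it is that the motion is outside $K$ at time $T$, conditioning on this does not affect the chance that $T\leq\E T$, which is at least $1/e$. If both events occur, the motion is outside $K$ at time $\E T$ with probability at least $1/2$.

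The tools are classical. The construction of $T$ is Skorokhod's embedding \cite{Sk}, in the form of Muller's walk on spheres \cite{Mu}, and the factor $1/2$ arises as in L\'evy's maximal inequality. The bound $1/e$ comes from log-concavity, by the well-known argument for the one-dimensional form of Gr\"unbaum's inequality \cite{Gr}. Log-concavity of passage time distributions goes back to Keilson \cite{Kei} and R\"osler \cite{Ro}. We prove what we need directly, by the path-switching idea of Karlin and McGregor \cite{KM}.

Fix $a_1,\ldots,a_m>0$ and let $B$ be a standard Brownian motion in $\R^d$ started at $0$. Put
\[
T_0=0,\qquad T_k=\inf\{s\geq T_{k-1}:\ \|B_s-B_{T_{k-1}}\|=a_k\},\qquad T=T_m.
\]
Thus $B$ leaves, in turn, balls of radii $a_1,\ldots,a_m$, each centred at the point where it left the previous one. There are two lemmas. The first records the standard properties of this construction.

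\begin{lemma}\label{lm:embed}
The vector $B_T$ is independent of $T$ and has the law of $\sum_{i=1}^m a_i\xi_i$. Moreover, $\E T=\frac1d\sum_{i=1}^m a_i^2$.
\end{lemma}
\begin{proof}
Optional stopping gives $d\cdot\E(T_1\wedge n)=\E\|B_{T_1\wedge n}\|^2\leq a_1^2$. Letting $n\to\infty$, we see that $T_1$ is almost surely finite and $\E T_1=a_1^2/d$. An orthogonal map preserves the law of $B$ and does not change $T_1$. Hence, conditionally on $T_1$, the point $B_{T_1}$ is uniform on the sphere of radius $a_1$. In other words, it is independent of $T_1$ and distributed as $a_1\xi_1$. By the strong Markov property, the pairs $(T_k-T_{k-1},\,B_{T_k}-B_{T_{k-1}})$ are independent, and the same statements hold for the $k$th pair with $a_k$ in place of $a_1$. It remains to sum over $k$.
\end{proof}

The second lemma is proved by letting two copies of the motion race each other.

\begin{lemma}\label{lm:race}
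The function $F(s)=\p{T\leq s}$ is log-concave on $(0,\infty)$, and
\[
\p{T\leq\E T}\geq 1/e.
\]
\end{lemma}
\begin{proof}
Let $A_k=a_1+\ldots+a_k$, $A_0=0$, and measure the progress of $B$ by
\[
Z_s=A_{k-1}+\|B_s-B_{T_{k-1}}\|\quad\text{for } T_{k-1}\leq s<T_k,\qquad Z_s=A_m\quad\text{for } s\geq T.
\]
This process is continuous and nonnegative, starts at $0$, and first reaches $A_m$ at time $T$. Fix $h>0$. Define $Z'$ and $T'$ in the same way from an independent Brownian motion $B'$, but with the delayed start $T_0'=h$. Then $T'$ is an independent copy of $T+h$. Consider the stopping time and the event
\[
\rho=\inf\{s\geq h:\ Z_s=Z_s'\},\qquad M=\{\rho<T\wedge T'\}.
\]

The late starter cannot win without catching up. Indeed, if $T'<T$, then $Z-Z'$ is nonnegative at time $h$ and negative at time $T'$, so $M$ occurs.

On $M$, the common value $Z_\rho=Z'_\rho$ can be written in exactly one way as $A_{k-1}+r$ with $0\leq r<a_k$. So at time $\rho$ each motion is in its $k$th ball, at distance $r$ from the centre. By the strong Markov property of $(B,B')$ and orthogonal invariance, on $M$ the remaining times $T-\rho$ and $T'-\rho$ are independent and identically distributed given the past up to $\rho$. We may therefore exchange $T$ and $T'$ on $M$. For $s>h$ this gives
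\begin{align*}
F(s-h)\big(F(s+h)-F(s)\big)&=\p{T'\leq s<T\leq s+h}\\
&=\p{M,\ T'\leq s<T\leq s+h}\\
&=\p{M,\ T\leq s<T'\leq s+h}\\
&\leq F(s)\big(F(s)-F(s-h)\big),
\end{align*}
that is, $F(s-h)F(s+h)\leq F(s)^2$.

Since $\|B\|\leq A_m$ up to time $T$, we have $F(s)\geq\p{\|B_s\|>A_m}>0$ for $s>0$. Thus $\log F$ is finite, monotone and midpoint concave on $(0,\infty)$, hence concave and continuous there. As $T>0$, it follows that $F(T)$ is uniform on $[0,1]$, and Jensen's inequality yields
\[
\log F(\E T)\geq\E\log F(T)=\int_0^1\log u\,\dd u=-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spheres}]
We show that for all real $a_1,\ldots,a_m$, every closed convex set $K$ and every $v\geq\frac1d\sum_{i=1}^m a_i^2$,
\begin{equation}\label{eq:main}
\p{\sum_{i=1}^ma_i\xi_i\notin K}\leq 2e\cdot\p{B_v\notin K}.
\end{equation}
Changing signs and discarding zero terms, we may assume that the $a_i$ are positive. (If no term is left, use $T=0$ below.) By Lemma \ref{lm:embed}, $v\geq\E T$.

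The process $W_s=B_{T+s}-B_T$ is a Brownian motion independent of $(T,B_T)$. Condition on $(T,B_T)$ and suppose that $T\leq v$ and $B_T\notin K$. The points
\[
B_T+W_{v-T}=B_v\qquad\text{and}\qquad B_T-W_{v-T}
\]
have the same conditional law. Their midpoint is outside $K$, so at least one of them is outside $K$. Hence $B_v\notin K$ with conditional probability at least $1/2$. By Lemmas \ref{lm:embed} and \ref{lm:race},
\begin{align*}
\p{B_v\notin K}&\geq\frac12\,\p{T\leq v,\ B_T\notin K}\\
&=\frac12\,\p{T\leq v}\p{B_T\notin K}\geq\frac{1}{2e}\,\p{\sum_{i=1}^ma_i\xi_i\notin K},
\end{align*}
which is \eqref{eq:main}. For $v=\frac1d\sum_{i=1}^m a_i^2$ the vector $B_v$ has the law of $\sum_{i=1}^m a_iG_i/\sqrt d$, so the choice $K=\{x:\|x\|\leq t\}$ gives \eqref{eq:KO}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Given the lengths $\|X_i\|=r_i\leq 1$, the sum $\sum_{i=1}^m a_iX_i$ has the law of $\sum_{i=1}^m a_ir_i\xi_i$. Apply \eqref{eq:main} to the weights $a_ir_i$ with $v=\frac1d\sum_{i=1}^m a_i^2$, and average over the lengths.
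\end{proof}

\begin{remark*}
To replace $2e$ by $4$ in both theorems it suffices to show that $\p{T\leq\E T}\geq 1/2$. This follows from two known facts.
\begin{itemize}
\item[(i)] The exit time $\tau$ of $B$ from the unit ball satisfies $\E e^{-\lambda\tau}=\prod_{n\geq1}(1+2\lambda/j_n^2)^{-1}$ for $\lambda\geq0$, where the $j_n$ are the positive zeros of the Bessel function $J_{d/2-1}$ (see \cite{CT,Kent}).
\item[(ii)] If $f\colon\R^N\to\R$ is convex and $G$ is a standard Gaussian vector in $\R^N$ with $\E|f(G)|<\infty$, then $\p{f(G)\leq\E f(G)}\geq1/2$ (Kwapie\'n \cite{Kw}).
\end{itemize}
By Brownian scaling, the independent increments $T_k-T_{k-1}$ are distributed as $a_k^2\tau$. So, by (i), $T$ has the law of the increasing limit of the convex quadratic forms
\[
Q_N=\sum_{k=1}^m\sum_{n=1}^N\frac{a_k^2}{j_n^2}\left(g_{k,n}^2+\tilde g_{k,n}^2\right)
\]
in independent standard Gaussian variables. Since $\E Q_N\leq\E T$, (ii) gives $\p{Q_N\leq\E T}\geq1/2$, and these probabilities decrease to $\p{T\leq\E T}$.
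\end{remark*}

\end{document}
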